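\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}[theorem]{Model}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uh}{\widehat{\mathcal{U}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\dist}{\operatorname{dist}}

\title{Exact Online Matrix Completion and Online Robust PCA\\ up to the Identifiability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

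\begin{document}
\maketitle

\begin{abstract}
We consider a stream of vectors from a piecewise constant subspace of $\R^n$, observed with missing entries (online matrix completion, MC) or with sparse outliers (online robust PCA, RPCA). We give an algorithm, based on a semidefinite program of polynomial size, that recovers every subspace exactly after a short delay and recovers each later vector exactly on arrival. It needs no initial subspace, no slow subspace change and no lower bound on outlier magnitudes, and it does not depend on a condition number.

Let the subspaces be $\mu$-incoherent of dimension at most $r$. Suppose that at most $\eps n/(\mu r)$ entries of each vector are affected, and that the affected times of each coordinate carry at most a fraction $b$ of the signal covariance. The algorithm succeeds if $\eps+b<1/2$ for RPCA and if $\eps+b<1$ for MC. We show that no algorithm can go beyond either line. For a fixed margin, the delay is $O(r+\log n)$ for sub-Gaussian coefficients and $O(r\log n)$ for bounded ones, and both orders are optimal. When a change only adds $r_\new$ directions, $r_\new$ replaces $r$ in the delay.
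\end{abstract}

\section{Introduction}

Principal components analysis (PCA) finds the subspace that contains most of a data set. It can fail when some entries of the data are absent or grossly wrong. The first difficulty leads to matrix completion (MC). The second leads to robust PCA (RPCA), which we understand, following \cite{clmw,cspw}, as splitting a matrix into a low-rank part and a sparse part. In applications such as video analysis, the columns arrive one by one, the subspace changes from time to time, and estimates are wanted at once.

Lois and Vaswani \cite{lv} proved a complete correctness result for these online problems. For RPCA, their result and its successors need a good initial subspace, small subspace changes, and outliers large enough to be found by thresholding. They give approximate recovery and tolerate a small, unoptimized fraction of bad entries. We remove these assumptions and determine how many bad entries can be tolerated.

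\subsection{Problem Definition}

At time $t=1,\dots,t_{\max}$ there is a true vector $\ell_t\in\R^n$, a known set $\N_t$ of missing entries, and an unknown set $\T_t$ of corrupted entries, disjoint from $\N_t$. We observe
\begin{equation}\label{obs}
(m_t)_i=(\ell_t+x_t)_i\quad\text{for } i\notin\N_t,\qquad \operatorname{supp}(x_t)\subseteq\T_t .
\end{equation}
The values of $x_t$ are arbitrary and may depend on the entire data sequence. \emph{Online MC} is the case $\T_t=\emptyset$, and \emph{online RPCA} is the case $\N_t=\emptyset$. The task is to estimate $\ell_t$ at time $t$ and to track the subspace that contains it.

\subsection{Related Work}

The ReProCS guarantee of \cite{lv} was improved in \cite{zlgv,sreprocs}. The strongest later results that we know are those for the NORST algorithm, with outliers \cite{norst,norst2} and with missing data \cite{norstmiss}. Let $f$ be the condition number of the coefficient covariance. NORST allows fractions $c/(\mu r)$ of bad entries per column and $c/f^2$ per row, and reaches accuracy $\epsilon$ after $O(f^2r\log n\log(1/\epsilon))$ frames. With outliers, it needs an initial subspace, bounded changes, and a lower bound on most outlier magnitudes.

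Batch RPCA with worst-case supports is studied in \cite{cspw,hkz,cjsc,altproj}. For general incoherent matrices, these results allow a fraction of order $1/(\mu r)$ in both rows and columns. The closest work on batch MC with a deterministic pattern is that of Liu et al.\ \cite{llyw}; see Section \ref{sec:batch}. Results for random patterns, such as \cite{clmw,yan}, allow many more bad entries and are not comparable with ours.

We use several known ideas. Turning an identifiability proof into a semidefinite program (SDP) is the sum-of-squares method \cite{rss}, and Boolean variables that mark outliers appear in \cite{hl,kss}. Cosse and Demanet \cite{cd} used a relaxation of the same degree as ours for deterministic rank-one completion. Our identifiability proof is an uncertainty principle in the spirit of \cite{ds,cspw}. Projecting out a known part of the subspace comes from \cite{lv,modpcp}, and our per-frame estimator is a square-root lasso \cite{bcw}.

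\subsection{Contributions}

Theorem \ref{thm:main} gives exact recovery under a single inequality that covers missing and corrupted entries together. Theorem \ref{thm:conv} shows that this inequality is sharp for MC and for RPCA, and that the delay has the optimal order. The main new tool is Lemma \ref{lem:key}, a deterministic guarantee for one block of data. It involves neither the singular values of the data nor the sizes of the outliers, and it also gives sharp thresholds for the batch problems.

The price is running time. Our SDP has polynomial size, and its cost can be made linear in $n$ (Section \ref{sec:ext}), but it is far slower than NORST. As in \cite{lv}, convex programs are regarded as solved exactly.

\subsection{Notation}

A prime denotes transpose, $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. Intervals are sets of integers. The $t$-th column of $X$ is $X_t$, and $X_{\Sset\Sset}$ is the principal submatrix on $\Sset$. The orthogonal projector onto a subspace $\U$ is $\Pi_\U$. A basis matrix is a matrix with orthonormal columns. The letters $C,c$ denote positive absolute constants.

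\subsection{Organization}

Section \ref{sec:results} states the models and results, and Section \ref{sec:disc} compares them with earlier work. Section \ref{sec:alg} gives the algorithm. The key lemma is proved in Section \ref{sec:key}, and the two theorems in Sections \ref{sec:proof} and \ref{sec:conv}. Sections \ref{sec:ext} and \ref{sec:concl} contain extensions and open questions.

\section{Assumptions and Main Results}\label{sec:results}

The algorithm divides time into blocks $\J_u=[(u-1)\alpha+1,u\alpha]$ of length $\alpha$.

\subsection{Model on $\ell_t$}

\begin{model}[Subspace change]\label{mod:sub}
There are times $1\le t_1<\dots<t_J$ and subspaces $\U_0,\dots,\U_J$ such that $\ell_t\in\U_j$ for $t\in[t_j,t_{j+1})$. Here $t_0=1$ and $t_{J+1}=t_{\max}+1$. We assume $t_{j+1}-t_j\ge3\alpha$ for $j\ge1$, and one of the following.
\begin{itemize}
\item[(A)] \emph{Added directions.} $\U_0\subsetneq\U_1\subsetneq\dots\subsetneq\U_J$, and $\U_0$ is known. It may be $\{0\}$. Put $\G_j=\U_{j-1}$.
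\item[(F)] \emph{Free changes.} $\U_0=\{0\}$, $t_1=1$, and $\U_1,\dots,\U_J$ are arbitrary nonzero subspaces with $\U_j\ne\U_{j-1}$. Put $\G_j=\{0\}$.
\end{itemize}
\end{model}

Case (A) is the setting of \cite{lv}, and case (F) contains that of \cite{norst}. A block is \emph{pure of type $j$} if it lies in $[t_j,t_{j+1})$. In case (A), the \emph{learning blocks} are the first two pure blocks of each type $j\ge1$. In case (F), all pure blocks are learning blocks. Let $N_L$ be their number, so $N_L=2J$ in case (A) and $N_L\le t_{\max}/\alpha$ in case (F).

Let $P_{j,\new}$ be a basis matrix for $\U_j\cap\G_j^\perp$, and let $r_\new$ be the largest of the dimensions of these spaces. For $t\in[t_j,t_{j+1})$ put $a_t=P_{j,\new}'\ell_t$. Nothing is assumed about the component of $\ell_t$ in $\G_j$.

\begin{model}[Coefficients]\label{mod:coef}
In each learning block $\J$, the $a_t$ are independent. With $\Lambda_t=\E[a_ta_t']$, the average $\bar\Lambda=\frac1\alpha\sum_{t\in\J}\Lambda_t$ is invertible. The vectors $\tilde a_t=\bar\Lambda^{-1/2}a_t$ satisfy one of the following.
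\begin{itemize}
\item[(B)] $\|\tilde a_t\|^2\le R$ almost surely.
\item[(G)] $\E\exp(\langle\tilde a_t,v\rangle^2/K^2)\le2$ for all unit vectors $v$.
\end{itemize}
\end{model}

\subsection{Model on the Missing and Corrupted Entries}

\begin{model}[Supports]\label{mod:supp}
The sets $\N_t,\T_t$ are deterministic, and $|\T_t|\le s$. For each learning block $\J$ and each coordinate $i$,
\[
\sum_{t\in\J:\,i\in\N_t}\Lambda_t\preceq b_0\sum_{t\in\J}\Lambda_t,
\qquad
\sum_{t\in\J:\,i\in\T_t}\Lambda_t\preceq b_1\sum_{t\in\J}\Lambda_t .
\]
\end{model}

If $\Lambda_t$ is constant on the block, then $b_0$ and $b_1$ simply bound the fractions of missing and of corrupted entries in each row of the block. Random supports that are independent of the $\ell_t$ are covered by conditioning.

\subsection{Denseness}

We assume that, for all $i$, $j$ and $t$,
\begin{equation}\label{dense}
(\Pi_{\U_j})_{ii}\le\nu,\qquad \|(\Pi_{\U_j})_{\N_t\N_t}\|\le\eps_0,
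\qquad\text{and we put } \eps_1=s\nu .
\end{equation}
For $\mu$-incoherent subspaces of dimension at most $r$, one can take $\nu=\mu r/n$ and $\eps_0=\nu\max_t|\N_t|$. The best value of $\eps_0$ may be much smaller than this.

\subsection{Main Result for Online MC and Online RPCA}

Let $\Uh_t$ be the subspace estimate that the algorithm holds when $m_t$ arrives.

\begin{theorem}\label{thm:main}
Assume \eqref{obs}, \eqref{dense} and Models \ref{mod:sub}--\ref{mod:supp}. Suppose that
\begin{equation}\label{margin}
\Delta:=1-(\eps_0+b_0)-2(\eps_1+b_1)>0 .
\end{equation}
Let $0<\eta<1/2$, and suppose that
\[
\alpha\ge\frac{900R}{\Delta^2}\log\frac{6n^2N_L}{\eta}\ \text{ under (B)},
\qquad
\alpha\ge\frac{CK^4}{\Delta^2}\Big(r_\new+\log\frac{nN_L}{\eta}\Big)\ \text{ under (G)}.
\]
Run Algorithm 1 with $\beta_1=b_1+\Delta/6$. With probability at least $1-\eta$, the following hold for all outlier values and all $j\ge1$.
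\begin{enumerate}
\item There is a time $\hat t_j\in[t_j,t_j+3\alpha)$ such that $\Uh_t=\U_{j-1}$ on $[t_j,\hat t_j)$ and $\Uh_t=\U_j$ on $[\hat t_j,t_{j+1})$. Also $\Uh_t=\U_0$ for $t<t_1$.
\item $\hat\ell_t=\ell_t$ for $t\in[\hat t_j,t_{j+1})$ and for $t<t_1$.
\item For $t\in[t_j,\hat t_j)$,
\[
\|\hat\ell_t-\ell_t\|\le\frac{4}{1-\eps_0-2\eps_1}\,\dist(\ell_t,\U_{j-1}).
\]
In case (A), decoding these frames again at time $\hat t_j$ recovers them exactly.
\end{enumerate}
\end{theorem}

Thus each change is detected within $3\alpha$ frames, and there are no false detections. Whenever $\hat\ell_t=\ell_t$, the outlier vector and its support are also known exactly.

\begin{corollary}
Under the same models, online MC is solved exactly if $\eps_0+b_0<1$, and online RPCA is solved exactly if $s\mu r/n+b_1<1/2$.
\end{corollary}

\subsection{Optimality}

\begin{theorem}\label{thm:conv}
\begin{enumerate}
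\item Let $\eps,b\in(0,1)$ with $\eps+b>1$. There are $n$, $R$ and arbitrarily large $\alpha$ for which two MC instances satisfy \eqref{dense} and Models \ref{mod:sub}--\ref{mod:supp}(B), with $J=1$, $\U_0=\{0\}$, $\eps_0=\nu\max_t|\N_t|\le\eps$ and $b_0\le b$. The instances have different subspaces but give identical observations.
\item The same holds for RPCA, with $\eps_1\le\eps$ and $b_1\le b$, whenever $\eps,b\in(0,1/2)$ and $\eps+b>1/2$.
\item Let $r_\new<n$, and suppose that no entry is missing or corrupted. An estimator that always finds $\U_1$ from $d$ frames with probability at least $1-\eta$ needs $d\ge\frac R2\log\frac1{2\eta}$ under (B), if $R\ge\max(2,r_\new)$. Under (G), with $K$ a suitable absolute constant, it needs $d\ge\max\{r_\new,\log_2\frac1{2\eta}\}$.
\end{enumerate}
\end{theorem}

Take $\eta=n^{-10}$, $N_L$ polynomial in $n$, and $\Delta$ and $K$ fixed. The two theorems then show that the optimal delay is $\Theta(R\log n)$ under (B) and $\Theta(r_\new+\log n)$ under (G).

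\section{Discussion}\label{sec:disc}

\subsection{Comparison with the Online Results}

The hypotheses of \cite[Theorems 2.5 and 2.7]{lv} imply ours in case (A), with the same $\alpha$. We check this in their notation.
\begin{itemize}
\item Their training frames are clean, so the training estimate lies inside $\U_0$. Their accuracy condition then forces it to equal $\U_0$. (We do not cover their remark about noisy training frames.)
\item Their denseness condition gives $\eps_1\le0.045$ for RPCA and $\eps_0\le0.045$ for MC.
\item Their support model puts each coordinate in the bad set for at most $\rho h^+\alpha\le0.01\alpha$ frames of a block. The new eigenvalues stay in $[\hat\lambda^-_{\rm train},3\hat\lambda^-_{\rm train}]$ for at least $3\alpha$ frames, so $b_0,b_1\le0.03$.
\end{itemize}
Hence $\Delta\ge0.85$, and (B) holds with $R=r_\new\gamma_\new^2/\hat\lambda^-_{\rm train}$. Their $\alpha$ exceeds $3\cdot10^5R^2(r_\new\zeta)^{-2}\log(12Jn^{11})$ with $r_\new\zeta\le10^{-4}$, which is far more than we need for $\eta=n^{-10}$. They obtain subspace error of order $\sqrt\zeta$ after order $\zeta^{-2}\log(1/\zeta)$ frames, with the other parameters fixed. We obtain error zero after $O(R\log(nJ))$ frames, and the outliers may have any size. Our error bound during the transient has the same form as theirs, with a larger constant.

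The noise-free setting of \cite{norst,norstmiss} falls under case (F) with constant $\Lambda_t$. The element-wise bound on the coefficients in \cite{norst} gives $R=O(r)$. The delay therefore drops from $O(f^2r\log n\log(1/\epsilon))$ for accuracy $\epsilon$ to $O(r\log n)$ for exact recovery. The allowed row fraction grows from $c/f^2$ to any value below $1/2-\eps_1$ for outliers, and to any value below $1-\eps_0$ for missing entries. For outliers, the conditions on initialization, on the size of the changes and on magnitudes all disappear. NORST remains much faster. It also has a tracking guarantee under small dense noise, whereas our noise guarantee is for one window at a time (Section \ref{sec:ext}).

\subsection{Comparison with the Batch Results}\label{sec:batch}

Lemma \ref{lem:key} is deterministic and can be applied to a whole matrix. Let both singular subspaces be $\mu$-incoherent, and let $\rho_{\rm col}$ and $\rho_{\rm row}$ bound the fractions of outliers per column and per row. The lemma gives exact recovery when
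\[
\mu r(\rho_{\rm col}+\rho_{\rm row})<1/2 .
\]
This has the order obtained in \cite{hkz,cjsc,altproj}. More importantly, the lemma only needs a spectral condition on the row supports. That is why $\rho_{\rm row}$ can be a constant for random coefficients, whatever the rank.

For MC, the relative condition number of \cite{llyw} equals $1-\max(\eps_0,\beta_0)$, where $\eps_0$ and $\beta_0$ are the best constants in Model \ref{mod:gen} below. That paper proves that nuclear norm minimization succeeds if $\max(\eps_0,\beta_0)<1/4$, and that the truth is a local minimum of a nonconvex program if $\max(\eps_0,\beta_0)<1/2$. Our convex program succeeds whenever $\eps_0+\beta_0<1$. Unlike nuclear norm minimization, it takes $\eps_0$ as an input.

\section{The Algorithm and Why It Works}\label{sec:alg}

\subsection{Decoding One Frame}

Let $\Ob_t$ be the complement of $\N_t$. Given a subspace $\mathcal V$, we let $\hat\ell_t$ be the $z$-part of a minimizer of
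\begin{equation}\label{decode}
\min_{z\in\mathcal V,\ x\in\R^{\Ob_t}}\ \frac{\|x\|_1}{2\sqrt s}+\|(m_t-z)_{\Ob_t}-x\| .
\end{equation}
If $s=0$ we set $x=0$, and \eqref{decode} is least squares.

\subsection{Decoding One Block}

Let $M$ be the partly observed $n\times\alpha$ matrix of a block, and let $\G$ be a subspace that is already known. Introduce indeterminates forming a symmetric $n\times n$ matrix $Q$ and $n\times\alpha$ matrices $Z$ and $p$. They stand for the projector, the true data and the indicator of the outliers. Put $Y=(I-\Pi_\G)Z$.

The unknown of the program $\mathrm{SDP}(M,\G)$ is a linear functional $\pE$ on the polynomials of degree at most four in $(Q,Z,p)$. Its constraints are as follows.
\begin{itemize}
\item[(C1)] $\pE[1]=1$, and $\pE[f^2]\ge0$ whenever $\deg f\le2$.
\item[(C2)] $\pE[gh]=0$ whenever $\deg g+\deg h\le4$ and $h$ is some $p_{it}^2-p_{it}$ or an entry of $Q^2-Q$, $QZ-Z$ or $(Q-I)\Pi_\G$.
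\item[(C3)] $\pE[f'(\kappa I-Q_{\Sset\Sset})f]\ge0$ for every vector $f$ of affine polynomials, whenever $(\Sset,\kappa)$ is some $(\{i\},\nu)$ or some $(\N_t,\eps_0)$.
\item[(C4)] $\pE[(s-\sum_ip_{it})f^2]\ge0$ for every $t$ and every affine $f$.
\item[(C5)] $\pE[\sum_t(\beta_1-p_{it})Y_tY_t']\succeq0$ for every $i$.
\end{itemize}
The cost to be minimized and the output are
\[
\operatorname{cost}(\pE)=\sum_t\sum_{i\notin\N_t}\pE\big[(1-p_{it})(Z_{it}-M_{it})^2\big],
\qquad \hat L=\pE[Z].
\]
Each constraint is a system of linear equations or a linear matrix inequality in the values of $\pE$ on monomials. So this is an SDP of size polynomial in $n$ and $\alpha$.

\medskip
\noindent\textbf{Algorithm 1.} The parameters are $\alpha,\nu,s,\eps_0,\beta_1$. Start with $\Uh=\U_0$ and with $\C_0$ undefined. For $u=1,2,\dots$ do the following.
\begin{enumerate}
\item For each $t\in\J_u$, output $\Uh_t=\Uh$ and compute $\hat\ell_t$ from \eqref{decode} with $\mathcal V=\Uh$.
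\item At the end of the block, put $\G=\Uh$ in case (A) and $\G=\{0\}$ in case (F). If $\mathrm{SDP}(M,\G)$ has a feasible point of cost zero, choose one and set $\C_u=\G+\range(\hat L)$. Otherwise leave $\C_u$ undefined.
\item If $\C_{u-1}$ and $\C_u$ are defined and equal, set $\Uh=\C_u$.
\end{enumerate}
Step 3 protects against blocks that contain a change time, since the output on such a block may be meaningless.

\subsection{Key Insight and Proof Outline}

Suppose that $(L,\T)$ and $(\tilde L,\tilde\T)$ both explain a block of RPCA data. Let $D=\tilde L-L$, and let $\tilde\Pi$ project onto the subspace of the second explanation. Write
\[
D=\tilde\Pi D-(I-\tilde\Pi)L .
\]
The first term has its columns in a dense subspace, so at most a fraction $\eps_1$ of its energy lies on $\T$. The second has its rows in the row space of $L$, so at most a fraction $\beta_1$ of its energy lies on $\T$. The terms are orthogonal, and Cauchy--Schwarz shows that $\T$ carries at most a fraction $\eps_1+\beta_1$ of the energy of $D$. The same holds for $\tilde\T$ by symmetry. Since $D$ vanishes outside $\T\cup\tilde\T$, it is zero when $\eps_1+\beta_1<1/2$.

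The argument pairs the column space of one explanation with the row space of the other, so no singular value enters. Lemma \ref{lem:key} shows that it survives when the second explanation is only a feasible point of the SDP. Section \ref{sec:proof} then verifies the hypothesis of that lemma and follows the updates of $\Uh$.

\section{Most General Model on a Block and a Key Lemma}\label{sec:key}

\begin{model}\label{mod:gen}
Let $L$ be an $n\times\alpha$ matrix, with disjoint sets $\N_t,\T_t$ for each column. Let $\G$ be a subspace and put $Y^\circ=(I-\Pi_\G)L$. Assume the following.
\begin{enumerate}
\item $|\T_t|\le s$, and the projector $\Pi$ onto some subspace $\U\supseteq\G+\range(L)$ satisfies $\Pi_{ii}\le\nu$ and $\|\Pi_{\N_t\N_t}\|\le\eps_0$.
\item For every $i$,
\[
\sum_{t:\,i\in\N_t}Y^\circ_tY^{\circ\prime}_t\preceq\beta_0Y^\circ Y^{\circ\prime},
\qquad
\sum_{t:\,i\in\T_t}Y^\circ_tY^{\circ\prime}_t\preceq\beta_1Y^\circ Y^{\circ\prime}.
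\]
\item The margin $\Delta_*:=1-(\eps_0+\beta_0)-2(\eps_1+\beta_1)$ is positive, where $\eps_1=s\nu$.
\end{enumerate}
\end{model}

There is no randomness here, so the supports may depend on the data.

\begin{lemma}\label{lem:key}
Assume Model \ref{mod:gen}. Let $M$ be arbitrary, and put
\[
\sigma^2=\sum_t\sum_{i\notin\N_t\cup\T_t}(M_{it}-L_{it})^2 .
\]
Then $\mathrm{SDP}(M,\G)$ has a feasible point of cost $\sigma^2$. Every feasible point satisfies
\[
\|\hat L-L\|_F\le\frac{\sqrt{\operatorname{cost}(\pE)}+\sigma}{\sqrt{\Delta_*}} .
\]
In particular, if $\sigma=0$, then feasible points of cost zero exist, and they all give $\hat L=L$.
\end{lemma}

\begin{proof}
Evaluation at $Q=\Pi$, $Z=L$, $p_{it}=\mathbf 1\{i\in\T_t\}$ is feasible and has cost $\sigma^2$.

Now let $\pE$ be any feasible point. For affine $f$, (C1) and (C2) give
\begin{equation}\label{pos}
\pE[p_{it}f^2]=\pE[(p_{it}f)^2]\ge0,\qquad
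\pE[(1-p_{it})f^2]=\pE[((1-p_{it})f)^2]\ge0 .
\end{equation}
For a matrix $X$ with affine entries, define
\begin{align*}
|X|^2&=\sum_{i,t}\pE[X_{it}^2], &
|X|_\N^2&=\sum_t\sum_{i\in\N_t}\pE[X_{it}^2], &
|X|_\T^2&=\sum_t\sum_{i\in\T_t}\pE[X_{it}^2],\\
|X|_p^2&=\sum_{i,t}\pE[p_{it}X_{it}^2], &
|X|_{\rm rest}^2&=\sum_t\sum_{i\notin\N_t\cup\T_t}\pE[(1-p_{it})X_{it}^2].
\end{align*}
These are positive semidefinite quadratic forms, so their square roots satisfy the triangle inequality. Put $D=Z-L$. By \eqref{pos},
\begin{equation}\label{split}
|D|^2\le|D|_\N^2+|D|_\T^2+|D|_p^2+|D|_{\rm rest}^2 .
\end{equation}

\emph{Step 1: the true supports.} Write $D=A+B$, where $A=Z-QL$ and $B=(Q-I)L$ have affine entries. We have
\[
A'B=(QZ-Z)'L-L'(Q^2-Q)L,\qquad QA-A=(QZ-Z)-(Q^2-Q)L .
\]
The first identity and (C2) give $|D|^2=|A|^2+|B|^2$.

Fix $t$ and a pair $(\Sset,\kappa)$ from (C3). Let $I_\Sset$ consist of the columns of $I$ indexed by $\Sset$, and let $f=I_\Sset'A_t$. Using (C1), then the second identity with (C2), and then (C3), we get
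\begin{align*}
0\le\pE\|\kappa A_t-QI_\Sset f\|^2
&=\kappa^2\pE\|A_t\|^2-2\kappa\pE\|f\|^2+\pE[f'Q_{\Sset\Sset}f]\\
&\le\kappa^2\pE\|A_t\|^2-\kappa\pE\|f\|^2 .
\end{align*}
Hence $\pE\|f\|^2\le\kappa\pE\|A_t\|^2$. (If $\kappa=0$, take a limit, since (C3) also holds for all larger $\kappa$.) Apply this to $\Sset=\N_t$ and to the at most $s$ singletons in $\T_t$, and sum over $t$. This gives
\[
|A|_\N^2\le\eps_0|A|^2,\qquad |A|_\T^2\le\eps_1|A|^2 .
\]

Next, $B-(Q-I)Y^\circ=(Q-I)\Pi_\G L$. So (C2) gives $\pE[B_{it}^2]=\pE[(q_i'Y_t^\circ)^2]$, where $q_i=(Q-I)e_i$. For a constant matrix $H\succeq0$ we have $\pE[q_i'Hq_i]=\pE\|H^{1/2}q_i\|^2\ge0$. Take for $H$ the difference of the two sides of either inequality in part 2 of Model \ref{mod:gen}, and sum over $i$. This gives
\[
|B|_\N^2\le\beta_0|B|^2,\qquad |B|_\T^2\le\beta_1|B|^2 .
\]
By the triangle inequality and Cauchy--Schwarz,
\begin{equation}\label{true}
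|D|_\T^2\le\big(\sqrt{\eps_1}\,|A|+\sqrt{\beta_1}\,|B|\big)^2\le(\eps_1+\beta_1)|D|^2,
\quad\text{and likewise}\quad
|D|_\N^2\le(\eps_0+\beta_0)|D|^2 .
\end{equation}

\emph{Step 2: the support chosen by the program.} This time write $D=A^\circ+B^\circ$, where $A^\circ=\Pi D$ and $B^\circ=(I-\Pi)D$. Again $|D|^2=|A^\circ|^2+|B^\circ|^2$.

We have $A^\circ_{it}=(\Pi e_i)'A^\circ_t$ and $\|\Pi e_i\|^2\le\nu$. So $\nu\|A^\circ_t\|^2-(A^\circ_{it})^2$ is a sum of squares of affine polynomials. By \eqref{pos} and (C4),
\[
|A^\circ|_p^2\le\nu\sum_t\pE\Big[\sum_ip_{it}\|A^\circ_t\|^2\Big]\le s\nu|A^\circ|^2=\eps_1|A^\circ|^2 .
\]
Since $(I-\Pi)L=0$ and $(I-\Pi)\Pi_\G=0$, we have $B^\circ=(I-\Pi)Y$. Thus $B^\circ_{it}=v_i'Y_t$ for the constant vector $v_i=(I-\Pi)e_i$. Testing (C5) with $v_i$ and summing over $i$ gives $|B^\circ|_p^2\le\beta_1|B^\circ|^2$. As in \eqref{true},
\begin{equation}\label{pseudo}
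|D|_p^2\le(\eps_1+\beta_1)|D|^2 .
\end{equation}

\emph{Step 3: the remaining entries.} On the observed entries, $D=(Z-M)+(M-L)$. By \eqref{pos}, $|Z-M|_{\rm rest}^2\le\operatorname{cost}(\pE)$ and $|M-L|_{\rm rest}^2\le\sigma^2$. Substituting these bounds, \eqref{true} and \eqref{pseudo} into \eqref{split} gives
\[
\Delta_*|D|^2\le\Big(\sqrt{\operatorname{cost}(\pE)}+\sigma\Big)^2 .
\]
Finally, (C1) implies $(\pE[D_{it}])^2\le\pE[D_{it}^2]$, so $\|\hat L-L\|_F\le|D|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Three Main Lemmas}

\begin{lemma}[Learning blocks]\label{lem:conc}
Under the assumptions of Theorem \ref{thm:main}, the following holds with probability at least $1-\eta$. The matrix $L$ of each learning block, of type $j$ say, satisfies $\G_j+\range(L)=\U_j$. It also satisfies Model \ref{mod:gen} with $\G=\G_j$, $\beta_0=b_0+\Delta/6$, $\beta_1=b_1+\Delta/6$ and $\Delta_*=\Delta/2$.
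\end{lemma}

\begin{lemma}[Subspace updates]\label{lem:track}
On the event of Lemma \ref{lem:conc}, conclusion 1 of Theorem \ref{thm:main} holds for all outlier values.
\end{lemma}

\begin{lemma}[One frame]\label{lem:frame}
Suppose that $\Pi=\Pi_{\mathcal V}$ satisfies $\Pi_{ii}\le\nu$ and $\|\Pi_{\N_t\N_t}\|\le\eps_0$. Suppose also that $|\T_t|\le s$ and $\delta_0:=1-\eps_0-2s\nu>0$. Then every solution of \eqref{decode} satisfies
\[
\|\hat\ell_t-\ell_t\|\le\frac4{\delta_0}\dist(\ell_t,\mathcal V).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:conc} and \ref{lem:track} give conclusion 1. Each $\Uh_t$ is therefore one of the $\U_j$, and by \eqref{dense} Lemma \ref{lem:frame} applies to it. This gives conclusions 2 and 3, because $\dist(\ell_t,\U_j)=0$ on $[t_j,t_{j+1})$.
\end{proof}

\subsection{Proofs of the Lemmas}

We use the following consequence of the matrix Bernstein inequality \cite{tropp}. Let $X_k$ be independent centered symmetric matrices of size at most $n$, with $\|X_k\|\le\rho$ and $\|\sum_k\E X_k^2\|\le\rho V$. Then for $0<\delta\le1$,
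\begin{equation}\label{bern}
\mathbb P\Big(\Big\|\sum_kX_k\Big\|>\delta V\Big)\le2n\exp\Big(-\frac{3\delta^2V}{8\rho}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Put $\delta=\Delta/18$. Fix a learning block $\J$ and a subset $\Sset\subseteq\J$, and consider the event
\begin{equation}\label{event}
\Big\|\sum_{t\in\Sset}\big(\tilde a_t\tilde a_t'-\E[\tilde a_t\tilde a_t']\big)\Big\|\le\delta\alpha .
\end{equation}
Recall that $\sum_{t\in\J}\E[\tilde a_t\tilde a_t']=\alpha I$. Under (B), apply \eqref{bern} with $\rho=R$ and $V=\alpha$. The event fails with probability at most $2n\exp(-\alpha\Delta^2/(864R))$.

Under (G) we have $K\ge1$, and $\langle\tilde a_t,v\rangle^2$ is sub-exponential with norm at most $K^2$. The scalar Bernstein inequality and a $1/4$-net of the unit sphere \cite[Sections 2.8 and 4.4]{versh} bound the failure probability by $2\cdot9^{r_\new}\exp(-c\alpha\delta^2/K^4)$.

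We need \eqref{event} for $\Sset=\J$ and for the sets $\{t\in\J:i\in\N_t\}$ and $\{t\in\J:i\in\T_t\}$. These are at most $3nN_L$ events in all. By the choice of $\alpha$, they all hold with probability at least $1-\eta$.

In that case $\sum_{t\in\J}\tilde a_t\tilde a_t'\succeq(1-\delta)\alpha I$. So the $a_t$ span their space, and $\G_j+\range(L)=\U_j$. Moreover,
\[
\sum_{t\in\J:\,i\in\T_t}\tilde a_t\tilde a_t'\preceq(b_1+\delta)\alpha I
\preceq\frac{b_1+\delta}{1-\delta}\sum_{t\in\J}\tilde a_t\tilde a_t'
\preceq(b_1+3\delta)\sum_{t\in\J}\tilde a_t\tilde a_t' ,
\]
and the same holds for $\N_t$ with $b_0$. Since $Y^\circ_t=P_{j,\new}\bar\Lambda^{1/2}\tilde a_t$ and $3\delta=\Delta/6$, this is part 2 of Model \ref{mod:gen}. Part 1 is \eqref{dense}, and the margin is $\Delta-\Delta/6-\Delta/3=\Delta/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:track}]
A block that is not pure contains both $t_j-1$ and $t_j$ for some $j\ge1$. The change times are at least $3\alpha$ apart, so one of any two consecutive blocks is pure. For $j\ge1$, let $u_j$ be the first pure block of type $j$. Block $u_j+1$ ends by time $t_j+3\alpha-2$, so it too is pure of type $j$.

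We claim that $\C_u=\U_j$ for every pure block $u$ of type $j$, and we argue by induction on $u$. Assume the claim for the blocks completed so far. Then every update so far has set $\Uh$ to $\U_k$, where $k$ is the type of a pure block among the two blocks compared. This has three consequences:
\begin{itemize}
\item[(i)] the index $k$ of $\Uh$ never decreases;
\item[(ii)] it is $0$ until a pure block is completed, and afterwards it is at most the type of the last completed pure block;
\item[(iii)] it is at least $k$ once blocks $u_k$ and $u_k+1$ are completed.
\end{itemize}
Let $u$ be pure of type $j$. At its start, either $\Uh=\U_j$, or else $\Uh=\U_{j-1}$ and $u\in\{u_j,u_j+1\}$.

In case (F), and in case (A) with $\Uh=\U_{j-1}$, block $u$ is a learning block and $\G=\G_j$. Lemma \ref{lem:key} with $\sigma=0$ gives $\hat L=L$, so $\C_u=\U_j$. In case (A) with $\Uh=\U_j$, we have $Y^\circ=0$, so Model \ref{mod:gen} holds trivially. Again $\hat L=L$ and $\C_u=\U_j$. This proves the claim.

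So (i)--(iii) hold at all times. They show that $\Uh_t=\U_0$ for $t<t_1$. They also show that on $[t_j,t_{j+1})$ the estimate switches once, from $\U_{j-1}$ to $\U_j$, no later than time $t_j+3\alpha-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
Drop the subscript $t$, and put $w=\ell-\Pi\ell$. Let $P$ be a basis matrix for $\mathcal V$, and let $P_\Ob$ consist of its observed rows. Then $P_\Ob'P_\Ob\succeq(1-\eps_0)I$. The projector $\Psi$ onto $\range(P_\Ob)$ therefore has diagonal entries at most $\tilde\nu=\nu/(1-\eps_0)$. Hence, for every vector $h$,
\[
\|\Psi h\|_\infty\le\tilde\nu\|h\|_1,\qquad \|\Psi h\|\le\sqrt{\tilde\nu}\,\|h\|_1 .
\]
Note that $1-2s\tilde\nu=\delta_0/(1-\eps_0)>0$.

Let $x$ be the true outlier vector on $\Ob$, let $(\hat\ell,\hat x)$ solve \eqref{decode}, and put $h=\hat x-x$. Minimizing over $z$ shows that $\hat\ell_\Ob=\Psi(m_\Ob-\hat x)$. The residuals at $x$ and $\hat x$ are $e=(I-\Psi)w_\Ob$ and $\hat e=e-(I-\Psi)h$. Thus $h=\Psi h+e-\hat e$, and
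\[
\|h_\T\|_1\le s\tilde\nu\|h\|_1+\sqrt s\,(\|e\|+\|\hat e\|).
\]
Optimality gives
\[
\|h\|_1-2\|h_\T\|_1\le\|\hat x\|_1-\|x\|_1\le2\sqrt s\,(\|e\|-\|\hat e\|).
\]
Together these yield $(1-2s\tilde\nu)\|h\|_1\le4\sqrt s\,\|w\|$. Since $s\tilde\nu<1/2$, we get $\|\Psi h\|\le2\sqrt2\,(1-\eps_0)\|w\|/\delta_0$. If $s=0$, this holds because $h=0$.

Now $(\hat\ell-\Pi\ell)_\Ob=\Psi w_\Ob-\Psi h$, and $\hat\ell-\Pi\ell\in\mathcal V$. Using $\delta_0\le1-\eps_0\le1$, we obtain
\[
\|\hat\ell-\Pi\ell\|\le\frac{\|w\|+\|\Psi h\|}{\sqrt{1-\eps_0}}\le\frac{1+2\sqrt2}{\delta_0}\|w\| .
\]
The lemma follows from $\|\hat\ell-\ell\|^2=\|\hat\ell-\Pi\ell\|^2+\|w\|^2$ and $(1+2\sqrt2)^2+1<16$.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

\emph{Part 1.} Choose a rational number $\theta=k/m$ with $1-b<\theta<\eps$. A real symmetric matrix with given eigenvalues and given diagonal exists whenever the eigenvalues majorize the diagonal \cite{horn}. So there is a projector $H$ of rank $k$ on $\R^m$ whose diagonal entries all equal $\theta$. Put $\bar H=I-H$, and let $E$ be the $m^2\times m$ basis matrix formed by stacking $m$ copies of $I/\sqrt m$. For $\tau>0$, define
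\[
L^\pm=\begin{bmatrix}\pm\tau I&H\\ E\bar H&0\end{bmatrix},
\qquad \lambda=\frac{\tau^2}{1+\tau^2}.
\]
The column space and the row space of $L^\pm$ are the orthogonal sums
\[
\{(Hy,0)\}\oplus\{(\pm\tau\bar Hy,E\bar Hy)\}
\qquad\text{and}\qquad
\{(\bar Hy,0)\}\oplus\{(\pm\tau Hy,Hy)\},
\]
where $y$ ranges over $\R^m$ in each set. The two column spaces differ because $\bar H\ne0$.

The projector onto either column space has diagonal entries $\theta+\lambda(1-\theta)$ in the first $m$ coordinates, and at most $1/m\le\theta$ in the others. The projector onto either row space has diagonal entries $1-\theta+\lambda\theta$ in the first $m$ coordinates. For small $\tau$, these numbers are at most $\eps$ and $b$, respectively.

The matrices $L^+$ and $L^-$ differ only in the entries $(i,i)$ with $i\le m$. Declare these entries missing. Each row and each column then has at most one missing entry. For any matrix $L$, the inequality $L_tL_t'\preceq bLL'$ holds exactly when the $t$-th diagonal entry of its row-space projector is at most $b$.

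Form a stream by cycling through the columns of $L^\pm$ and multiplying each frame by an independent random sign. Let $\alpha$ be any multiple of $2m$. Both streams satisfy the models with $\eps_0=\nu=\eps$, $b_0=b$ and $R=2m$. If they use the same signs, their observations are identical.

\emph{Part 2.} Carry out the construction for $(2\eps,2b)$, and replace each entry of $L^\pm$ by a constant $2\times2$ block. This halves the diagonal entries of both projectors. The new matrices differ only in $m$ of these $2\times2$ blocks, which lie in disjoint rows and columns. In each such block, let the observed matrix agree with $L^+$ on the diagonal and with $L^-$ off it. Under either explanation, there is at most one outlier in each row and each column. So $s=1$, $\eps_1\le\eps$ and $b_1\le b$. Form the streams as before, with period $4m$.

\emph{Part 3.} Write $r=r_\new$, and consider two $n\times r$ basis matrices that have different ranges and differ only in the first column. Under (B), let $a_t$ equal each of the $2r$ vectors $\pm\sqrt R\,e_k$ with probability $1/(2R)$, and let it be zero otherwise. Then $\Lambda_t=I$. With probability $(1-1/R)^d\ge e^{-2d/R}$, the first coordinate of $a_t$ vanishes in all $d$ frames, and the two streams coincide. Any estimator thus fails on one of them with probability at least $\frac12e^{-2d/R}$. This gives the first bound.

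Under (G), let the coordinates of $a_t$ be independent, equal to $0$ with probability $1/2$ and to $\pm\sqrt2$ with probability $1/4$ each. The same argument gives $2^{-d}\le2\eta$. Finally, let $\U_1$ be a uniformly random hyperplane in a fixed space of dimension $r+1$, and let $\ell_t$ be standard Gaussian in $\U_1$. Given $d<r$ frames, the normal of $\U_1$ is uniform on a sphere of dimension at least one. So exact recovery has probability zero. \qed

\section{Extensions}\label{sec:ext}

\subsection{Running Time Linear in $n$}

The SDP can be solved separately on random groups of rows, in the divide-and-conquer manner of \cite{mtj}. Assume $\nu\ge1/n$, as is necessary for any nonzero subspace.

\begin{lemma}
Assume Model \ref{mod:gen}, and put $\delta=\Delta_*/20$. Assign each row independently and uniformly to one of $g$ groups, where
\[
g=\max\Big\{1,\Big\lfloor\frac{c\delta^2}{\nu\log(n\alpha/\eta)}\Big\rfloor\Big\}.
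\]
With probability at least $1-\eta$, each group has at most $2n/g$ rows. Moreover, its submatrix satisfies Model \ref{mod:gen} for the restriction of $\G$, with margin at least $\Delta_*/2$, the same $\beta_0,\beta_1$, and
\[
\hat\nu=\frac{g\nu}{1-\delta},\qquad \hat s=\frac{s+\delta/\nu}{g},\qquad \hat\eps_0=\frac{\eps_0+\delta}{1-\delta}.
\]
\end{lemma}

\begin{proof}
We may assume $g>1$. Fix a group $\mathcal I$ and let $\xi_i=\mathbf 1\{i\in\mathcal I\}$. Let $u_i'$ be the rows of a basis matrix for $\U$. Apply \eqref{bern}, with $\rho=\nu$ and $V=1/g$, to the sums of $(\xi_i-1/g)u_iu_i'$ over all $i$ and over each $\N_t$. Apply it also to the sums of $(\xi_i-1/g)\nu$ over each $\T_t$. This gives
\[
\sum_{i\in\mathcal I}u_iu_i'\succeq\frac{1-\delta}gI,\qquad
\sum_{i\in\mathcal I\cap\N_t}u_iu_i'\preceq\frac{\eps_0+\delta}gI,\qquad
|\mathcal I\cap\T_t|\le\hat s .
\]
The Chernoff bound gives $|\mathcal I|\le2n/g$, since $n/g\ge1/(g\nu)$. For small $c$, a union bound over the $g\le n$ groups shows that all of this holds with probability at least $1-\eta$.

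These inequalities give part 1 of the model. The matrix that replaces $Y^\circ$ for the group is a left multiple of $Y^\circ$, so part 2 is inherited. Each of $\eps_0$ and $\eps_1$ grows by at most $3\delta$, so the margin drops by at most $9\delta$.
\end{proof}

By Lemma \ref{lem:key}, stacking the $g$ solutions recovers the block. With $\nu=\mu r/n$, each program has $O(\mu r\Delta_*^{-2}\log(n\alpha/\eta))$ rows. The work per block is therefore $n\cdot\mathrm{poly}(\mu r,\alpha,1/\Delta_*,\log(n/\eta))$.

\subsection{Noise, Drift and Dependent Data}

Lemma \ref{lem:key} allows any $M$. Suppose that at time $t$ we solve the SDP on the last $\alpha$ frames, to within $\epsilon$ of its optimal value. Then
\[
\|\hat L-L\|_F\le\frac{2\sigma+\sqrt\epsilon}{\sqrt{\Delta_*}}
\]
for every $L$ that satisfies Model \ref{mod:gen} on this window. Here $\sigma$ accounts for dense noise and for any drift of the subspace inside the window, and the algorithm need not know it.

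Independence is used only in Lemma \ref{lem:conc}. The conclusions of Theorem \ref{thm:main} hold for any data and supports, however dependent, that satisfy Model \ref{mod:sub}, \eqref{dense} and the conclusion of that lemma.

\section{Conclusions}\label{sec:concl}

Online MC and online RPCA can be solved exactly, with a delay of optimal order, under the conditions $\eps_0+b_0<1$ and $\eps_1+b_1<1/2$. Neither condition can be weakened, except possibly on the boundary line itself.

Three questions remain. First, the examples in Theorem \ref{thm:conv} use covariances that vary with time, as the model permits. For identically distributed coefficients the solvable region may be larger, and we have not determined it. Second, for outliers our SDP uses the incoherence bound $s\nu$. The identifiability argument, like the ReProCS analysis, needs only a bound on $\max_{|\T|\le s}\|\Pi_{\T\T}\|$, and we do not know an efficient algorithm under that weaker condition alone. Third, it would be useful to reach the same thresholds with an algorithm as fast as NORST.

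\end{document}
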